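\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\Geo}{Geo}
\DeclareMathOperator{\GL}{GL}
\newcommand{\F}{\mathbb F}
\newcommand{\dd}{\mathrm d}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\Alt}{\mathfrak A}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Maximal higher order differential uniformity]{Maximal second and higher order differential uniformity beyond generic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aubry and Herbaut showed that almost all polynomials of degree $m\equiv 0,1,2,7\pmod 8$ over a large field $\F_{2^n}$ have maximal second order differential uniformity. We prove that in these degrees, and also for $m\equiv 3,4\pmod 8$, maximality is equivalent to the non-vanishing of one coefficient, as soon as $n$ exceeds an explicit bound. For $m\equiv 5,6\pmod 8$ two non-zero coefficients suffice, unless $m=2^\ell-3$ or $2^\ell-2$, in which case no condition of this kind exists. The density theorem holds for every $m\geqslant 7$ except $13$ and $14$, where the density is $5/6$. The criteria are proved for derivatives of every order $k\geqslant 2$.
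\end{abstract}

\maketitle

\noindent
{\bf Keywords}: Differential uniformity, higher order derivatives, monodromy groups.

\medskip
\noindent
{\bf Mathematics Subject Classification}: 11T06, 11T71, 14G50.

\section{Introduction}

Let $q=2^n$ and $f=\sum f_jx^j\in\F_q[x]$. If $V$ is an $\F_2$-subspace of $\F_q$ of dimension $k$, the polynomial
$$D_Vf(x)=\sum_{v\in V}f(x+v)$$
is the derivative of order $k$ of $f$, in the sense of Lai \cite{Lai}, along any basis of $V$. We study
$$\delta^k(f):=\max_{\dim V=k,\ \beta\in\F_q}\sharp\{x\in\F_q\mid D_Vf(x)=\beta\}.$$
This is Nyberg's differential uniformity \cite{Nyberg} for $k=1$, and the second order differential uniformity of Aubry and Herbaut \cite{AH} for $k=2$. If $f$ has degree $m$, put
$$Q=2^k,\qquad d=\lfloor (m+1)/Q\rfloor-1 .$$
Then $\deg D_Vf\leqslant Qd$. So $\delta^k(f)\leqslant Qd$, unless some $D_Vf$ is constant, and then $\delta^k(f)=q$. We call $\delta^k(f)$ \emph{maximal} when it equals $Qd$.

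Voloch \cite{Voloch} used monodromy groups to show that $\delta^1(f)$ is maximal for almost all $f$ of degree $m\equiv0,3\pmod 4$ as $n\to\infty$. Aubry and Herbaut \cite[Theorem 7.1]{AH} obtained the same conclusion for $\delta^2(f)$ when $m\geqslant7$ and $m\equiv 0,1,2,7\pmod 8$. For $k=1$, statements about all polynomials of a given degree were later proved by Aubry, Herbaut and Voloch \cite{AHV} and by Aubry, Herbaut and Issa \cite{AHI} (see also \cite{AHI2}). They concern special families of degrees, for which the critical values can be shown to be distinct. For $k=2$, the later results we know of deal with particular functions \cite{EM,OS}. For instance $\delta^2(x^{21})=4$ for all odd $n$ by \cite{OS}, whereas $4d=16$.

\bigskip

The aim of this paper is to replace ``almost all'' by explicit conditions on $f$, and to treat all degrees. Let $d^*$ be the integer obtained by subtracting from $d+2$ the largest power of $2$ dividing it. We prove (Theorem \ref{main}) that for $q\geqslant m^{5d}$ and \emph{every} $f$ of degree $m\geqslant7$ the following holds.

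\begin{center}
\begin{tabular}{|l|l|}
\hline
$m\equiv 3\pmod 4$ & $\delta^2(f)=m-3$\\
$m\equiv 0\pmod 4$ & $\delta^2(f)=m-4$ if and only if $f_{m-1}\neq0$\\
$m\equiv 1\pmod 8$ & $\delta^2(f)=m-5$ if and only if $f_{m-2}\neq0$\\
$m\equiv 2\pmod 8$ & $\delta^2(f)=m-6$ if and only if $f_{m-3}\neq0$\\
$m\equiv 5,6\pmod 8$, $m\neq 2^\ell-3,\,2^\ell-2$ & $\delta^2(f)=4d$ if $f_{4d+3}f_{4d^*-1}\neq0$\\
\hline
\end{tabular}
\end{center}

\medskip
\noindent
The theorem gives the corresponding criteria for every $k\geqslant2$. The degrees it leaves out are precisely those in which the non-vanishing of coefficients cannot force maximality (Theorem \ref{exceptional}). Together, the two theorems settle the density problem of \cite{AH} for all $m\geqslant 7$:
$$\frac{\sharp\{f\in\F_q[x]\mid \deg f=m,\ \delta^2(f)=4d\}}{\sharp\{f\in\F_q[x]\mid \deg f=m\}}=
\begin{cases}5/6+O(1/q)&\text{if } m=13,14,\\ 1-O(1/q)&\text{otherwise.}\end{cases}$$
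Two questions are not answered here. For $m\equiv5,6\pmod8$, and for the analogous degrees in higher order, we give no necessary and sufficient condition. Also, for each $k\geqslant3$ the density is left undetermined for finitely many $m$.

\bigskip

As in \cite{Voloch} and \cite{AH}, we compare arithmetic and geometric monodromy groups. The comparison of $f$ with its leading monomial is inspired by \cite{AHV}. The main differences are that $V$ is kept generic and that critical values are allowed to coincide. The proof runs as follows.

\medskip
- Section \ref{sec:L} writes $D_Vf$ in terms of a polynomial $L_k(f)$ of degree $d$, and relates the order $k$ to the order $k-1$.

\medskip
- Section \ref{sec:mon} gives a criterion for a monodromy group to contain $\Alt_d$. It also shows that, for $k\geqslant2$, passing from $L_k(f)$ to $D_Vf$ creates no new constants (Proposition \ref{lift}). This removes the condition on $b_1/b_0$ needed in \cite{AH}.

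\medskip
- In Section \ref{sec:crit} we take $k=2$ and differentiate the critical values with respect to $V$. In Section \ref{sec:small} we deduce that some critical value is taken at few critical points.

\medskip
- Section \ref{sec:reg} proves the equality of the two monodromy groups, and Section \ref{sec:LW} turns it into the existence of a totally split fibre.

\medskip
- Section \ref{sec:main} contains the main theorem, and Section \ref{sec:exc} treats the remaining degrees.

\bigskip

We write $\F$ for an algebraic closure of $\F_q$, $D_af(x)=f(x)+f(x+a)$, and $f^{[j]}$ for the $j$-th Hasse derivative. A polynomial is \emph{affine} if it is the sum of a constant and an additive polynomial. Implied constants depend only on $m$ and $k$.

\section{The associated polynomial $L_k(f)$}\label{sec:L}

Let $k\geqslant1$. Unless stated otherwise, $V$ is now spanned by independent indeterminates $\alpha_1,\dots,\alpha_k$. Put
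$$T(X)=\prod_{v\in V}(X+v)=X^Q+c_{k-1}X^{Q/2}+\dots+c_0X .$$
The $c_i$ are algebraically independent, and $\F_q(\alpha_1,\dots,\alpha_k)$ is a Galois extension of $K_0=\F_q(c_0,\dots,c_{k-1})$ with group $\GL(V)$. Let $b_i\in\F_q[c_0,\dots,c_{k-1}]$ be the coefficient of $X^{-1}$ in the expansion of $f(X)/T(X)^{i+1}$ in powers of $1/X$. We set
$$L_k(f)=\sum_{i\geqslant0} b_iu^i,\qquad f^\flat=\sum_{j\geqslant0} f_{2j+1}x^j .$$

\begin{proposition}\label{L}
We have $D_Vf(x)=c_0L_k(f)(T(x))$. Let $d\geqslant1$ and suppose that $\deg f\leqslant Q(d+2)-2$. Then:

(i) $\deg L_k(f)\leqslant d$. The coefficient $b_i$ is the sum of $f_{Q(i+1)-1}$ and of a linear combination of the $f_j$ with $j\geqslant Q(i+1)$, which vanishes when all the $c_l$ do.

(ii) If $\deg f<Q(d+1)+Q/2-1$, then $b_d=f_{Q(d+1)-1}$. If $d+2$ is not a power of $2$, then $d^*\geqslant 2$ and $b_{d^*-1}=f_{Qd^*-1}$.

(iii) If $k\geqslant2$, setting $c_0=0$ in $L_k(f)$ gives $L_{k-1}(f^\flat)$, written with $c_1,\dots,c_{k-1}$.
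\end{proposition}

\begin{proof}
The logarithmic derivative of $T(X)+T(x)=\prod_v(X+x+v)$ gives
\begin{equation}\label{logder}
\sum_{v\in V}\frac1{X+x+v}=\frac{c_0}{T(X)+T(x)} .
\end{equation}
Multiply by $f(X)$ and take the coefficient of $X^{-1}$ to get the first assertion. If $w$ is a power of $2$ dividing $j$, then $T^{-j}=X^{-Qj}(1+O(X^{-wQ/2}))$. With $w=1$ this gives (i) and the first part of (ii). For the second part take $j=d^*$ and $w=2(d+2-d^*)$; the error term is then $O(X^{-Q(d+2)})$. Finally, when $c_0=0$ the polynomial $T$ is a polynomial in $X^2$, so only the odd part $Xf^\flat(X^2)$ of $f$ contributes. This is (iii).
\end{proof}

\begin{definition}\label{adm}
Fix $d\geqslant1$. We call $f$ \emph{admissible of order $k$} if $\deg f\leqslant Q(d+2)-2$, $f_{Q(d+1)-1}\neq0$, and at least one of the following holds:

(a) $\deg f<Q(d+1)+Q/2-1$;

(b) $d+2$ is not a power of $2$ and $f_{Qd^*-1}\neq0$.
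\end{definition}

For odd $d$ we have $d^*=d+1$, so (b) is automatic. If $4\mid d$, then $d^*=d$.

\begin{lemma}\label{admlem}
Let $f$ be admissible of order $k$.

(i) $D_Wf$ is non-constant for every subspace $W\subset\F$ of dimension $k$.

(ii) If $k\geqslant2$, then $f^\flat$ is admissible of order $k-1$, for the same $d$.

(iii) $L_k(f)$ has degree $d$ and a non-zero derivative.
\end{lemma}

\begin{proof}
Point (i) follows from Proposition \ref{L}(ii), and (ii) from the definition. The degree in (iii) is given by Proposition \ref{L}(i). For the derivative, Proposition \ref{L}(iii) reduces us to $k=1$. There $f'$ has degree $2d>0$ and $\alpha_1$ is transcendental, so $D_{\alpha_1}f'\neq0$.
\end{proof}

\section{Monodromy groups}\label{sec:mon}

Let $P$ be a separable polynomial over a finitely generated field $\mathcal K$ with constant field $\F_q$. We denote by $\Ar(P)$ and $\Geo(P)$ its Galois groups over $\mathcal K$ and over $\mathcal K\F$. We call $P$ \emph{regular} if they coincide, that is, if its splitting field has constant field $\F_q$.

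A \emph{specialization} of $P$ is a polynomial obtained by successive reductions at discrete valuations, each of which preserves the degree, the separability and the constant field. We also allow adjoining indeterminates and rescaling, which do not change the groups.

\begin{lemma}\label{spec}
(i) If $\bar P$ is a specialization of $P$, the roots can be identified so that $\Geo(\bar P)\subset\Geo(P)$ and $\Ar(P)=\Geo(P)\Ar(\bar P)$. In particular $P$ is regular if $\bar P$ is.

(ii) If $f$ is admissible of order $k\geqslant 2$, then $L_{k-1}(f^\flat)+t$ is a specialization of $L_k(f)+t$.

(iii) If $k\geqslant1$ and $f$ is monic of degree $m=Q(d+1)-1$, then $L_k(x^m)+t$ is a specialization of $L_k(f)+t$.
\end{lemma}

\begin{proof}
For one reduction, the valuation is unramified in the splitting field of $P$, and $\Ar(\bar P)$ is a decomposition group. The constants of the splitting field embed equivariantly in its residue field. Hence $\Geo(\bar P)$ fixes them, and $\Ar(\bar P)$ acts on them through the whole Galois group over $\F_q$. This proves (i). Point (ii) follows from Proposition \ref{L}(iii) and Lemma \ref{admlem}. For (iii), adjoin an indeterminate $\lambda$. By homogeneity, a rescaling of $u$, $t$ and the $c_i$ changes $L_k(f)+t$ into $L_k(\lambda^mf(x/\lambda))+t$. Now set $\lambda=0$.
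\end{proof}

The next statement extends the theorem on Morse polynomials (see Geyer's appendix to \cite{JR}) to the case where critical values coincide. We use Jordan's theorem \cite[Theorem 3.3A]{DM}: a primitive group of degree $d$ is $\Sym_d$ if it contains a transposition, and contains $\Alt_d$ if it contains a $3$-cycle.

\begin{proposition}\label{group}
Let $H$ be a polynomial of degree $d$ over an algebraically closed field $\mathcal K$ of characteristic $2$, with $\deg H'\geqslant d/2$. Assume that $H^{[2]}(\tau)H^{[3]}(\tau)\neq0$ at every critical point $\tau$, and that
$$\rho(\tau)=H^{[2]}(\tau)^3/H^{[3]}(\tau)^2$$
takes distinct values at critical points having the same critical value. Let $M$ be the Galois group of $H+t$ over $\mathcal K(t)$, and let $r\geqslant1$ be the number of critical points above some critical value $t_0$. If $r\leqslant2$, then $M=\Sym_d$. If $r\leqslant d/8$, then $M\supset\Alt_d$.
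\end{proposition}

\begin{proof}
At a critical point $\tau$ we have $t+H(\tau)=h_2\xi^2+h_3\xi^3+\cdots$, where $\xi$ is a uniformizer. This defines a separable quadratic extension of $\mathcal K((t+H(\tau)))$. A change of uniformizer replaces $(h_2,h_3)$ by some $(c^2h_2,c^3h_3)$, so $\rho(\tau)=h_3^{-2}h_2^3$ depends only on this extension. Thus critical points with the same value define distinct extensions.

Suppose that $H=H_1\circ H_2$ with both degrees at least $2$. Since $\deg H_2'<d/2\leqslant\deg H'$, the polynomial $H_1$ has a critical point. All ramification indices of $H$ at finite points are at most $2$, so $H_2$ is unramified above this point. Its preimages are then at least two critical points of $H$ defining the same extension, which is impossible. By L\"uroth's theorem, $M$ is primitive.

An inertia group $I$ above $t_0$ acts on $r$ pairs of roots through distinct non-trivial characters $\chi_1,\dots,\chi_r$, and fixes the other roots. If $r\leqslant2$, it contains a transposition and $M=\Sym_d$.

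Let $3\leqslant r\leqslant d/8$, and let $\pi$ be the transposition of the first pair. For any character $\chi\neq\chi_1$ of order at most $2$, some element of $\ker\chi$ lies outside $\ker\chi_1$. Hence $\pi$ agrees with an element of $I$ on any two given roots. So $M$ and $\langle M,\pi\rangle=\Sym_d$ have the same orbits on ordered pairs, and $M$ is doubly transitive.

We finish with a classical argument of Bochert. Choose $\sigma\neq1$ in $M$ with support $\Sigma$ of minimal size $s$. As $\ker\chi_1\neq1$, we have $s\leqslant2r-2\leqslant d/4-2$. Fix $i\in\Sigma$ and let $h$ run over the stabilizer of $i$. The proportion of $h$ with $h\sigma(i)\notin\Sigma$ is $(d-s)/(d-1)$. The average number of $j\in\Sigma\setminus\{i,\sigma(i)\}$ with $h(j)\in\Sigma$ is $(s-1)(s-2)/(d-1)$. So there is an $h$ with
$$h\sigma(i)\notin\Sigma\quad\text{and}\quad \sharp(\Sigma\cap h\Sigma)\leqslant1+\frac{(s-1)(s-2)}{d-s}.$$
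The element $h\sigma h^{-1}$ does not preserve $\Sigma$, so its commutator with $\sigma$ is non-trivial. This commutator moves at most $3\,\sharp(\Sigma\cap h\Sigma)$ points. If $s\geqslant4$, the minimality of $s$ gives $d\leqslant4s+6/(s-3)\leqslant d-2$, which is absurd. Hence $s\leqslant3$ and $M\supset\Alt_d$.
\end{proof}

Let $F$ and $\Omega$ be the splitting fields over $K_0(t)$ of $L_k(f)(u)+t$ and of $L_k(f)(T(x))+t$. The roots of the second polynomial form cosets $x_1+V,\dots,x_d+V$, and
$$\Omega=\F_q(\alpha_1,\dots,\alpha_k,x_1,\dots,x_d).$$

\begin{proposition}\label{lift}
Let $k\geqslant2$. Suppose that $L_k(f)+t$ has degree $d$, and remains separable of degree $d$ when $c_0=0$. Then $\Omega$ and $F$ have the same constant field.
\end{proposition}

\begin{proof}
Let $\Gamma=\Gal(\Omega/F)$. Let $\Gamma_0$ be the subgroup fixing the constants of $\Omega$, and $\Gamma_1$ the subgroup fixing $V$ pointwise.

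By hypothesis the inertia groups of $\Omega/K_0(t)$ above the prime $(c_0)$ act trivially on $F$, so they lie in $\Gamma_0$. They map onto the inertia groups of $\F_q(\alpha_1,\dots,\alpha_k,t)/K_0(t)$ above $(c_0)$. Since $c_0=\prod_{v\neq0}v$, the latter include the inertia group at each prime $(v)$, which contains the transvections with centre $v$. Transvections generate $\GL(V)$. Hence $\Gamma_0$ maps onto $\GL(V)$ and $\Gamma=\Gamma_1\Gamma_0$.

The map $\sigma\mapsto(\sigma x_i+x_i)_i$ embeds $\Gamma_1$ in $V^d$, and conjugation by $\Gamma$ corresponds to the diagonal action of $\GL(V)$. As $k\geqslant2$, some $\gamma\in\Gamma$ fixes no non-zero vector of $V$. Then $\sigma\mapsto\gamma\sigma\gamma^{-1}\sigma^{-1}$ is injective on $\Gamma_1$, hence bijective. Commutators act trivially on constants, so $\Gamma_1\subset\Gamma_0$ and $\Gamma=\Gamma_0$.
\end{proof}

\section{Critical points of second order derivatives}\label{sec:crit}

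In this section and the next one, $k=2$, $V=\langle a,b\rangle$ with $a,b$ indeterminates, and $K=\F(a,b)$. We assume:

\smallskip
\noindent
(S) \emph{$f$ is admissible of order $2$, $f_{4d+3}=1$, $d+1$ is not a power of $2$, and condition (b) holds if $d$ is a power of $2$.}

\smallskip
\noindent
Define $g,\psi,\eta\in\F[X]$ by $f'=g^2$ and $g'=\psi=\eta^2$. Then $f^{[3]}=(f^{[2]})'=\psi^2$. As $g_j^2=f_{2j+1}$, the polynomial $g$ is admissible of order $1$. The polynomial $\eta$ is monic of degree $d$. It is not affine: if $d$ is a power of $2$, then (b) gives $d\geqslant4$ and $\eta_{d-1}\neq0$.

Put $\Phi=D_Vf$, so that $\Phi'=(D_Vg)^2$ and $\Phi^{[3]}=(D_V\psi)^2$. By a \emph{critical point} we mean a coset $x+V$ of roots of $D_Vg$ in $\bar K$, and we often denote it by $x$. Since $T$ is \'etale, these cosets correspond to the critical points of $c_0L_2(f)$. The conditions of Proposition \ref{group} for this polynomial can therefore be checked on $\Phi$.

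We shall use the following remark several times. Let $Y$ be a non-constant vector with four coordinates whose sum is zero, and let $\mathbf 1=(1,1,1,1)$. Then, for the standard bilinear form,
\begin{equation}\label{perp}
\langle\mathbf 1,Y\rangle^\perp=\langle\mathbf 1,Y\rangle .
\end{equation}

\begin{lemma}\label{nondeg}
Let $x$ be a critical point. Any two of the four elements $z_v=x+v$ are algebraically independent over $\F$. Moreover $\Phi^{[2]}(x)\neq0$ and $D_V\psi(x)\neq0$. In particular $x$ is a simple root of $D_Vg$, and is separable over $K$.
\end{lemma}

\begin{proof}
The element $x+b$ satisfies the non-trivial equation $D_ag(X)=D_ag(x)$. So $b$ is algebraic over $\F(x,x+a)$, and the first assertion follows by symmetry. Thus a non-constant $\phi\in\F[X]$ takes four distinct values at the $z_v$.

Let $E=K(x)$, and write $\underline\phi=(\phi(z_v))_v\in E^4$. The differentials $\dd z_v$ span the $2$-dimensional space of differentials of $E/\F$. So the space $W\subset E^4$ of their linear relations has dimension $2$. Let $\mathcal S$ be the set of $\phi\in\F[X]$ with $D_V\phi(x)=0$. Differentiating shows that
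\begin{equation}\label{rel}
\phi\in\mathcal S\ \Longrightarrow\ \underline{\phi'}\in W .
\end{equation}
As $X$ and $g$ lie in $\mathcal S$, we get $W=\langle\mathbf 1,\underline\psi\rangle$. If $f^{[2]}\in\mathcal S$, then $\underline{\psi^2}\in W$, and the four distinct values $\psi(z_v)$ satisfy one quadratic equation. Hence $\Phi^{[2]}(x)\neq0$.

Suppose now that $\psi\in\mathcal S$. The coordinates of every vector of $W$ then have sum zero, so $\mathcal S$ is stable under derivation by \eqref{rel}. It also contains the affine polynomials, and the square roots of its elements which are squares. In particular it contains $\eta$. Choose a non-affine $\phi\in\mathcal S$ of minimal degree, and write $\phi'=\Lambda^2$. Then $\Lambda\in\mathcal S$ is affine, by minimality. It is not constant, for otherwise $\phi+\Lambda^2X$ would be the square of a non-affine element of $\mathcal S$ of smaller degree. Therefore $W=\langle\mathbf 1,\underline{\Lambda^2}\rangle$.

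Write $\psi=\eta_1^w$ and $\Lambda^2=\Lambda_1^w$ with $w\geqslant2$ the largest possible power of $2$. The polynomial $\Lambda_1$ is affine. As $\underline\psi\in W$, there are $\gamma,\gamma'\in E$ with $\eta_1(z_v)=\gamma+\gamma'\Lambda_1(z_v)$ for all $v$. Differentiating gives
$$\theta_v\,\dd z_v=\dd\gamma+\Lambda_1(z_v)\,\dd\gamma',\qquad\text{where }\theta_v=\eta_1'(z_v)+\gamma'\Lambda_1' .$$
Summing over $v$ shows that $\theta\in W$. By \eqref{perp} we have $W^\perp=W$, so $\dd z_v=\omega_0+\Lambda_1(z_v)^w\omega_1$ for some basis $\omega_0,\omega_1$ of the differentials. Hence $\theta$ and the coordinatewise product $\theta\cdot\underline{\Lambda_1^w}$ both lie in $U=\langle\mathbf 1,\underline{\Lambda_1}\rangle$. But $\underline{\Lambda_1^w}\notin U$, since otherwise the transcendental element $D_a\Lambda_1/D_b\Lambda_1$ would equal its $w$-th power. So $\theta\in U\cap W=\langle\mathbf 1\rangle$, and then $\theta=0$.

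It follows that $\eta_1'$ takes the same value at all the $z_v$, so it is constant. The constant $\Lambda_1'$ is non-zero by maximality of $w$, so $\gamma'\in\F$. Then $\eta_1+\gamma'\Lambda_1$ is constant too, and $\eta$ is affine. This is a contradiction.
\end{proof}

To a critical point $x$ we attach $A=D_bg(x)$ and $B=D_ag(x)$, which depend only on $x+V$. Two distinct critical points with the same pair $(A,B)$ are called \emph{twins}. The set of critical points with a given pair is a \emph{class}. These notions depend only on $g$. For twins $x,y$ we put
$$x_1=x,\quad x_2=x+b,\quad x_3=y,\quad x_4=y+b,$$
$$\psi_i=\psi(x_i),\quad \psi_i^+=\psi(x_i+a),\quad J_i=\psi_i+\psi_i^+,\quad \Pi_i=\psi_i\psi_i^+ .$$
By Lemma \ref{nondeg} we have $J_i\neq0$, $J_1\neq J_2$ and $J_3\neq J_4$.

\begin{lemma}\label{twins}
(i) Distinct critical points with the same critical value are twins.

(ii) For twins we have $\sum1/J_i=0$, and there are $\lambda,\mu$ such that $\Pi_i=\lambda+\mu J_i$ for $1\leqslant i\leqslant 4$.

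(iii) The invariant $\rho=(\Phi^{[2]})^3/(\Phi^{[3]})^2$ takes distinct values at twins.
\end{lemma}

\begin{proof}
The field $K(x,y)$ is separable over $K$, so $\dd a,\dd b$ is a basis of its differentials. We have
$$\dd(\Phi(x))=\sum_vg(x+v)^2\,\dd(x+v)=A^2\dd a+B^2\dd b,$$
which proves (i).

For twins we have $\sum x_i=0$, $\sum g(x_i)=0$ and $D_ag(x_i)=B$. The last equation gives
\begin{equation}\label{dx}
J_i\,\dd x_i=\dd B+\psi_i^+\dd a .
\end{equation}
As $\dd b=\dd x_1+\dd x_2$, the pair $\dd a,\dd B$ is also a basis. Differentiating the first two equations and using \eqref{dx}, we get
$$\sum\frac1{J_i}=\sum\frac{\psi_i}{J_i}=\sum\frac{\Pi_i}{J_i}=0 .$$
Moreover $\Pi_i/J_i^2=(\psi_i/J_i)^2+\psi_i/J_i$, so $\sum\Pi_i/J_i^2=0$. By \eqref{perp}, the vector $(\Pi_i/J_i)$ is a combination of $\mathbf 1$ and $(1/J_i)$. This proves (ii).

Put $S=J_1+J_2$ and $\omega=\dd B+\mu\,\dd a\neq0$. Using \eqref{dx} and (ii),
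$$\dd(\Phi^{[2]}(x))=\sum_{i=1}^2\bigl(J_i^2\dd x_i+(\psi_i^+)^2\dd a\bigr)=\sum_{i=1}^2\bigl(J_i\dd B+\Pi_i\dd a\bigr)=S\omega .$$
Since $\rho(x)=\Phi^{[2]}(x)^3/S^4$, we find $\dd(\rho(x))=\rho_1\omega$ with $\rho_1=\Phi^{[2]}(x)^2/S^3$. Thus $S=\rho(x)^2/\rho_1^3$. The same holds at $y$, with the same $\omega$.

Suppose that $\rho(x)=\rho(y)$. Then $J_1+J_2=J_3+J_4$, and (ii) gives $J_1J_2=J_3J_4$. After changing $y$ in its coset we may assume that $J_1=J_3$, hence that $\Pi_1=\Pi_3$. Replacing $y$ by $y+a$ if necessary, we get $\psi(y)=\psi(x)$ and $\psi(y+a)=\psi(x+a)$. So $c=x+y\neq0$ is algebraic over both $\F(x)$ and $\F(x+a)$, and therefore lies in $\F$. The equality $D_ag(x)=D_ag(y)$ now reads $D_cg(x)=D_cg(x+a)$. Hence $D_cg$ is constant, which contradicts Lemma \ref{admlem}(i).
\end{proof}

\section{Small classes of critical points}\label{sec:small}

We keep hypothesis (S). Given positive values of $|a|$ and $|b|$, we use the associated Gauss absolute value on $K$, trivial on $\F$, and extend it to $\bar K$. A bar denotes reduction, and $y\sim z$ means $|y+z|<|z|$.

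\begin{lemma}\label{odd}
If $d$ is odd, some critical point has no twin.
\end{lemma}

\begin{proof}
Let $w_0$ be the largest power of $2$ dividing $d+1$, so that $2\leqslant w_0\leqslant(d+1)/3$. A translation of $X$ preserves the classes, so we may assume that
$$g=\epsilon X^{2d+2}+X^{2d+1}+g_{2d-1}X^{2d-1}+\cdots .$$
Consider
$$\Theta=\eta(X)\eta(X+a)+a^{-1}D_ag\in\F[a,X].$$
It is divisible by $a$ and invariant under $X\mapsto X+a$, and $\deg_X\Theta\leqslant 2d-2$. Its homogeneous components of degrees $2d+1$, $2d$ and $2d-1$ in $(a,X)$ are
$$\epsilon a^{-1}D_aX^{2d+2},\qquad a^{-1}D_aX^d\cdot D_aX^{d+1},\qquad \eta_{d-1}aX^{d-1}(X+a)^{d-1}.$$
The first is divisible by $a^{2w_0-1}$. The second is $a^{w_0}X^{2d-w_0}$ plus terms of higher order in $a$.

If $\eta_{d-1}\neq0$, then $\deg_X\Theta=2d-2$, and we take $w=2$ and $|a|=1<|b|$. If $\eta_{d-1}=0$, we take $w=w_0$, $|b|>1$ and $|a/b|^{w-1}=|b|^{-3/2}$. In this second case, for $|x|=|b|$, the component of degree $2d+1$ and those of degree at most $2d-2$ have absolute value at most $|b|^{-1/2}|a^wb^{2d-w}|$. So in both cases there is $\kappa\neq0$ such that, for all $x$ with $|x|=|b|$,
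\begin{equation}\label{asym}
\Theta(x)\sim\kappa x^{2d-w},\qquad D_a\eta(x)\sim ax^{d-1}.
\end{equation}

In both cases $|a/b|^{2w_0-1}|b|<1$, so $D_ag(bX)/(ab^{2d})$ reduces to $X^{2d}$. Hence $D_Vg(bX)/(ab^{2d})$ reduces to $X^{2d}+(X+1)^{2d}$. This has degree $2d-2$, and $\deg D_Vg\leqslant2d-2$ by Proposition \ref{L}. So the roots of $D_Vg$ satisfy $x\sim b/(1+\zeta)$ with $\zeta^d=1$, $\zeta\neq1$. Each such $\zeta$ occurs for exactly two roots, $x$ and $x+a$.

Choose $x$ with $\zeta$ of order $d$, and suppose that it has a twin. The residues $\xi_i$ of the $x_i/b$ are then distinct and non-zero, and their sum is zero. The $\xi_i^d$ are all equal, because $D_ag(x_i)=B$. Taking square roots in Lemma \ref{twins}(ii) shows that the four points $(D_a\eta(x_i),\Theta(x_i))$ are collinear. By \eqref{asym}, so are the points $(\xi_i^{-1},\xi_i^{-w})$. Thus
$$\xi_i=\xi_i^w(\lambda\xi_i+\mu)\qquad(1\leqslant i\leqslant4)$$
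for some $\lambda,\mu$. If $\lambda\neq0$, summing gives $\sum\xi_i^{w+1}=0$. By \eqref{perp} we then have $\xi_i^w=\gamma+\gamma'\xi_i$ with $\gamma'\neq0$, and the four $\xi_i$ satisfy one quadratic equation. So $\lambda=0$ and the $\xi_i^{w-1}$ are all equal. This gives $\zeta^{w-1}=1$, which is impossible since $0<w-1<d$.
\end{proof}

\begin{lemma}\label{even}
Let $g=X^{2d+1}$ and $2d=Re$, where $R\geqslant4$ is a power of $2$ and $e\geqslant3$ is odd. Then every class has at most $(e-1)/2$ elements. If $R=4$, there are no twins.
\end{lemma}

\begin{proof}
Take $|a|<|b|=1$. The polynomial $a^{-1}D_Vg$ has degree $2d-R$ and reduces to $X^{2d}+(X+\bar b)^{2d}$, which has the same degree. So every critical point is a unit, and there are only $(e-1)/2$ possibilities for the pair $\{\bar x,\bar x+\bar b\}$.

Consider twins, and put $u_i=x_i(x_i+a)$. From $g=X\psi$ we get $\psi_i^++B/a=x_iJ_i/a$ and $\psi_i+B/a=(x_i+a)J_i/a$. Multiplying,
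$$\Pi_i+(B/a)J_i+(B/a)^2=u_iJ_i^2/a^2 .$$
Now $J_i=a^Rj_i$ with $j_i=L_1(X^e)(u_i)^R$, where $L_1(X^e)\in\F[a][u]$. Lemma \ref{twins}(ii) therefore gives
$$u_ij_i^2=\lambda+\mu j_i\qquad(1\leqslant i\leqslant4)$$
for some new $\lambda,\mu$. We have $\bar j_i=\bar x_i^{2d-R}$, and $\bar x_i^{2d}$ does not depend on $i$. So $\bar j_1\neq\bar j_2$, whence $|\mu|\leqslant1$. For $i=3,4$ the identity
$$(u_1+u_i)j_1^2=(j_1+j_i)\bigl(\mu+u_i(j_1+j_i)\bigr)$$
yields $0<|u_1+u_i|\leqslant|j_1+j_i|\leqslant|u_1+u_i|^R$. Hence $|u_1+u_i|=1$, that is, $\bar x_1\neq\bar x_i$. Twins thus have different pairs $\{\bar x,\bar x+\bar b\}$, which proves the first assertion.

We also have $\sum u_ij_i=\lambda\sum1/j_i=0$. For $R=4$ this reduces to $\sum1/\bar x_i=0$. As $\bar x_1+\bar x_2=\bar x_3+\bar x_4\neq0$, we get $\bar x_1\bar x_2=\bar x_3\bar x_4$. The two pairs then coincide, a contradiction.
\end{proof}

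\begin{lemma}\label{lead}
Suppose that $\deg g=\nu N$ with $\nu\in\{1,2\}$ and $N$ odd, and that $X^{2N+1}$ satisfies (S) for the parameter $(N-1)/2$. If $X^N$ has a class with $r$ elements, then $g$ has a class with at most $\nu r$ elements.
\end{lemma}

\begin{proof}
Take $|a|=|b|>1$. Then $b^{-1}V$ reduces to $\bar V=\langle\overline{a/b},1\rangle$, with $\overline{a/b}$ transcendental. Up to a constant factor, $b^{-\nu N}D_Vg(bX)$ reduces to $(D_{\bar V}X^N)^\nu$. By homogeneity, the cosets of roots of $D_{\bar V}X^N$ are identified with the critical points of $X^N$. These roots are simple by Lemma \ref{nondeg}. So each such coset is the reduction of $x/b$ for exactly $\nu$ critical points $x$ of $g$ with $|x|\leqslant|b|$.

For these $x$, the pair $b^{-\nu N}(A,B)$ is integral. Its reduction is, up to the same constant, the $\nu$-th power of the pair attached to $X^N$. On the other hand, if $|y|>|b|$, then $|D_ag(y)|=|a|^\nu|y|^{\nu N-\nu}>|b|^{\nu N}$, so $y$ is not a twin of $x$. The class of $x$ therefore reduces into a single class of $X^N$.
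\end{proof}

\begin{proposition}\label{small}
There is a class with $r\geqslant1$ elements such that either $r\leqslant2$, or else $4\mid d$, $\deg g=2d+1$ and $r\leqslant d/8$.
\end{proposition}

\begin{proof}
For odd $d$ this is Lemma \ref{odd}. For even $d$ there are four cases. In the last three, condition (b) holds.

\smallskip
\emph{Case 1: $\deg g=2d+1$ and $d$ is not a power of $2$.} Apply Lemmas \ref{even} and \ref{lead} with $\nu=1$. If $R=4$ we get $r=1$. If $R\geqslant8$, then $4\mid d$ and $r\leqslant e/2\leqslant d/8$.

\smallskip
\emph{Case 2: $\deg g=2d+2$ and $d\equiv2\pmod4$.} Here $d/2$ is odd and $d/2+1$ is not a power of $2$. By Lemma \ref{odd}, $X^{d+1}$ has a class with one element. Lemma \ref{lead} with $\nu=2$ gives $r\leqslant2$.

\smallskip
\emph{Case 3: $\deg g=2d+2$ and $4\mid d$.} Here $g_{2d-1}\neq0$, and
$$L_1(g)=(1+g_{2d+2}a)u^d+g_{2d-1}u^{d-1}+\cdots\in\F[a][u].$$
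Start with independent indeterminates $a,B$, and with the absolute value attached to the prime $1+g_{2d+2}a$ of $\F[a,B]$. The equation $D_ag(X)=B$ has exactly two roots of absolute value greater than $1$, say $x_2$ and $x_2+a$. Let $x_1$ be another root, and put $b=x_1+x_2$, so that $|b|>1$.

The polynomial $D_aD_bg$ vanishes at $x_1$, which is transcendental over $\F(a)$. It is non-zero, since its coefficient of $X^{2d-4}$ is $ab(a+b)g_{2d-1}$ by Proposition \ref{L}. So $b$ is transcendental over $\F(a)$. We may thus identify $\F(a,b)$ with $K$, and $x_1$ is a critical point. A twin would give roots $x_3,x_4$ of $D_ag(X)=B$ with $x_3+x_4=b$. One of them would be $x_2$ or $x_2+a$, and the two cosets would be equal. So $r=1$.

\smallskip
\emph{Case 4: $\deg g=2d+1$ and $d\geqslant 4$ is a power of $2$.} Again $g_{2d-1}\neq0$. Take $|a|=|b|>1$. We have $D_VX^{2d+1}=ab^{2d}+a^{2d}b$ and $D_VX^{2d}=0$. So $L_2(g)$ has degree $d/2-1$ and leading coefficient $g_{2d-1}$, and its constant term has absolute value $|b|^{2d-2}$. For $i>0$ its coefficient of $u^i$ has absolute value at most $|b|^{2d-4-4i}$. As $d/2-1$ is odd, the Newton polygon shows that its roots are $u\sim\zeta u_0$, one for each $\zeta$ with $\zeta^{d/2-1}=1$, where $|u_0|>|b|^4$. The corresponding critical points satisfy $x^4\sim u$ and
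$$B\sim ax^{2d}\sim au^{d/2}\sim a\zeta u_0^{d/2}.$$
These values are distinct, so $r=1$.
\end{proof}

\section{Geometric and arithmetic monodromy groups of $L_k(f)$}\label{sec:reg}

The polynomials excluded by (S) lead to linear groups. The following fact goes back to Abhyankar \cite{Ab}; we include a short proof.

\begin{lemma}\label{trinomial}
Let $\ell\geqslant3$ and let $\lambda,\mu,\nu$ be indeterminates. The polynomials $X^{2^\ell}+\lambda X^2+\mu X$ and $X^{2^\ell}+\nu X^4+\lambda X^2+\mu X$ are regular.
\end{lemma}

\begin{proof}
Their arithmetic groups lie in $\GL_\ell(\F_2)$. By Lemma \ref{spec}(i) it suffices to show that the group of $X^{2^\ell}+X^2+\mu X$ over $\F(\mu)$ is $\GL_\ell(\F_2)$. The non-zero roots are the solutions of $X(X^{2^{\ell-1}-1}+1)^2=\mu$, so they are permuted transitively.

Above $\mu=0$, the left-hand side has the critical points $\theta\in\F_{2^{\ell-1}}^*$. At $X=\theta+\xi$ it expands as $\xi^2/\theta+\xi^3/\theta^2+\cdots$, so $\rho(\theta)=\theta$. As in the proof of Proposition \ref{group}, an inertia group then has $2^{\ell-1}-1$ distinct non-trivial characters, and its order is at least $2^{\ell-1}$. It fixes the unique non-zero root $v$ which reduces to $0$, and acts trivially modulo $v$. So it is the full group of transvections with centre $v$. By transitivity all transvections belong to the Galois group, and they generate $\GL_\ell(\F_2)$.
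\end{proof}

\begin{proposition}\label{regular}
If $f$ is admissible of order $k\geqslant2$, then $\Omega$ has constant field $\F_q$.
\end{proposition}

\begin{proof}
By Lemma \ref{admlem} and Proposition \ref{lift}, it suffices to prove that $L_k(f)+t$ is regular. By Lemma \ref{spec} we may assume that $k=2$. We may also assume that $f_{4d+3}=1$.

\smallskip
\emph{Suppose first that (S) holds.} We check that $\deg L_2(f)'\geqslant d/2$. By Proposition \ref{L}(iii) this degree is at least $\deg L_1(f^\flat)'=\deg D_a\eta$. Let $w$ be the largest power of $2$ dividing $d$. If $w<d$, then $w\leqslant d/3$ and $D_a\eta$ contains the monomial $a^wX^{d-w}$. If $w=d$, then $d\geqslant4$ and it contains $\eta_{d-1}aX^{d-2}$. The inequality follows.

By Lemmas \ref{nondeg} and \ref{twins}, Proposition \ref{group} applies to $c_0L_2(f)$ over $\bar K$. Use the critical value of a point in the class given by Proposition \ref{small}. Either $\Geo(L_2(f)+t)=\Sym_d$, and we are done, or this group contains $\Alt_d$, with $4\mid d$ and $\deg f^\flat=2d+1$.

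In the second case put $N=2d+1$. By Lemma \ref{spec}, $L_2(f)+t$ specializes to $L_1(x^N)+t$. Setting $c_0=1$ and $t=0$, it specializes further to the polynomial $P$ defined by $P(x^2+x)=x^N+(x+1)^N$. The roots of $P$ are the $d$ distinct elements $1/(\zeta^i+\zeta^{-i})$, $1\leqslant i\leqslant d$, where $\zeta$ has order $N$. Squaring permutes them, sending the indices $1,\dots,d$ to
$$2,4,\dots,d,\ d-1,d-3,\dots,1 .$$
This sequence has $\binom{d/2+1}2+\binom{d/2}2=(d/2)^2$ inversions, an even number. So $\Ar(P)\subset\Alt_d$, and Lemma \ref{spec}(i) shows that $L_2(f)+t$ is regular.

\smallskip
\emph{Suppose now that (S) fails.} Then either $4d+3=2^\ell-1$, or $4d+3=2^\ell+3$ and $\deg f\leqslant4d+4$; here $\ell\geqslant3$. In both cases the exponents of $f$ greater than $4d+3$ have at most two non-zero binary digits. The corresponding terms change $L_2(f)$ only by an element of $K_0$, which can be absorbed in $t$. By Lemma \ref{spec}(iii) we may therefore assume that $f=x^{4d+3}$. We show that in this case $\Omega$ itself has constant field $\F_q$.

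Let $\Lambda=X^{2^\ell}+\lambda X^2+\mu X$ be the polynomial of this shape which vanishes at $a$ and $b$. Since $a,b$ are among its roots, $\lambda$ and $\mu$ are algebraically independent.

If $f=x^{2^\ell+3}$, then $D_Vf(x)+D_Vf(0)$ is the determinant with rows $(z,z^2,z^{2^\ell})$ for $z=a,b,x$. It equals $c_0\Lambda(x)$. So $\Omega$ is obtained by adjoining one transcendental element to the splitting field of $\Lambda$ over $\F_q(\lambda,\mu)$, and Lemma \ref{trinomial} applies.

If $f=x^{2^\ell-1}$, then $f(z)=\Lambda(x)/z+\lambda z+\mu$ for $z\in x+V$. By \eqref{logder}, $D_Vf(x)=c_0\Lambda(x)/T(x)$. So $\Omega$ is generated over $\F_q$ by the roots of
$$\Lambda+tT=X^{2^\ell}+tX^4+(\lambda+tc_1)X^2+(\mu+tc_0)X .$$
As $\Omega$ has transcendence degree $3$, the last three coefficients are algebraically independent. Lemma \ref{trinomial} applies again.
\end{proof}

\section{Application of the Lang--Weil estimate}\label{sec:LW}

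We use the following explicit form of the estimate, from \cite{CM}.

\begin{theorem}[Cafure--Matera]\label{CMthm}
An affine $\F_q$-variety $Z$ of dimension $r$ and degree $\Delta$ has at most $\Delta q^r$ rational points. If $Z$ is absolutely irreducible, $r>0$ and $q>2(r+1)\Delta^2$, then
$$|\sharp Z(\F_q)-q^r|\leqslant(\Delta-1)(\Delta-2)q^{r-1/2}+5\Delta^{13/3}q^{r-1}.$$
\end{theorem}

\begin{proposition}\label{split}
Let $k\geqslant2$, $\deg f=m\geqslant2Q-1$ and $q\geqslant m^{5d}$. Suppose that $L_k(f)+t$ is separable of degree $d$ and that $\Omega$ has constant field $\F_q$. Then there are a subspace $W\subset\F_q$ of dimension $k$ and $\beta\in\F_q$ such that $D_Wf(x)=\beta$ has at least $Qd$ solutions in $\F_q$.
\end{proposition}

\begin{proof}
The tuple $(\alpha_1,\dots,\alpha_k,x_1,\dots,x_d)$ is the generic point of an absolutely irreducible $\F_q$-variety $Z\subset\mathbb A^{k+d}$ of dimension $k+1$. It lies in the variety defined by $D_Vf(x_i)=D_Vf(x_1)$ for $2\leqslant i\leqslant d$. Where $c_0b_d\neq0$, this variety is finite over the space of the $(\alpha_1,\dots,\alpha_k,x_1)$, so $Z$ is one of its components. By B\'ezout's inequality, $\deg Z\leqslant m^{d-1}$.

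The polynomial $c_0\prod_{i<j}T(x_i+x_j)$ has degree at most $m^2$ and does not vanish identically on $Z$. It therefore vanishes at no more than $m^{d+1}q^k$ points of $Z(\F_q)$. Since $m\geqslant7$ and $q\geqslant m^{5d}$, we have $q>2(k+2)m^{2d-2}$ and
$$m^{2d-2}q^{-1/2}+5m^{13(d-1)/3}q^{-1}+m^{d+1}q^{-1}<1 .$$
By Theorem \ref{CMthm}, the polynomial is non-zero at some point of $Z(\F_q)$. At this point the $\alpha_i$ span a space $W$ of dimension $k$. The cosets $x_i+W$ are distinct, and $D_Wf$ takes the same value on all of them.
\end{proof}

\section{Main theorem}\label{sec:main}

Let $k\geqslant2$ and $m\geqslant2^{k+1}-1$. Recall that $Q=2^k$ and $d=\lfloor(m+1)/Q\rfloor-1$. We say that $m$ is of \emph{type I} if $d$ is odd or $m<Q(d+1)+Q/2-1$. Otherwise, we say that $m$ is of \emph{type II} if $d+2$ is not a power of $2$, and \emph{exceptional} if it is.

The exceptional degrees are those with $2^\ell-2^{k-1}-1\leqslant m\leqslant2^\ell-2$ for some $\ell\geqslant k+2$. For $k=2$, type I means $m\not\equiv5,6\pmod 8$.

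\begin{theorem}\label{main}
Let $k\geqslant2$, $m\geqslant2^{k+1}-1$ and $q=2^n\geqslant m^{5d}$. Let $f\in\F_q[x]$ be any polynomial of degree $m$.

(i) If $m$ is of type I, then $\delta^k(f)=Qd$ if and only if $f_{Q(d+1)-1}\neq0$.

(ii) If $m$ is of type II and $f_{Q(d+1)-1}f_{Qd^*-1}\neq0$, then $\delta^k(f)=Qd$.

\noindent
In particular, the proportion of polynomials of degree $m$ with $\delta^k(f)=Qd$ is exactly $1$ if $m\equiv-1\pmod Q$, exactly $1-1/q$ for the other degrees of type I, and at least $(1-1/q)^2$ for type II.
\end{theorem}

\begin{proof}
If the stated coefficients are non-zero, $f$ is admissible of order $k$. By Lemma \ref{admlem}(i) no derivative of order $k$ is constant, so $\delta^k(f)\leqslant Qd$. Propositions \ref{regular} and \ref{split} give the reverse inequality.

Now let $m$ be of type I with $f_{Q(d+1)-1}=0$. Proposition \ref{L}(ii) gives $b_d=0$, so every derivative of order $k$ has degree at most $Q(d-1)$. Hence $\delta^k(f)\leqslant Q(d-1)$ or $\delta^k(f)=q$, and neither value equals $Qd$.
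\end{proof}

\section{The exceptional degrees}\label{sec:exc}

We end by showing that Theorem \ref{main} has no analogue in the exceptional degrees, and by computing the density there.

\begin{theorem}\label{exceptional}
Let $k\geqslant2$ and let $m$ be exceptional.

(i) For all large $q$ there is $f\in\F_q[x]$ of degree $m$ with $f_0f_1\cdots f_m\neq0$ and $\delta^k(f)=q$.

(ii) If $d>k$, the proportion of polynomials of degree $m$ with $\delta^k(f)=Qd$ is $1-O(1/q)$.

(iii) If $k=d=2$, that is if $k=2$ and $m=13$ or $14$, the proportion with $\delta^2(f)=8$ is $5/6+O(1/q)$, and the proportion with $\delta^2(f)=q$ is $1/6+O(1/q)$.
\end{theorem}

\begin{proof}
(i) For $W\subset\F_q$ of dimension $k$, let $T_W=\prod_{v\in W}(x+v)$. Let $Z_W$ be the space of polynomials $f$ of degree at most $m$ with $D_Wf=0$ or, more generally, with $D_Wf$ constant. By Proposition \ref{L}, it contains every $x^jT_W^i$ of degree at most $m$ with $j\leqslant Q-2$. So the linear form $f\mapsto f_j$ is non-zero on $Z_W$ for $j\not\equiv-1\pmod Q$.

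Let $1\leqslant l\leqslant d+1$, and let $w$ be the power of $2$ with $w/2\leqslant l<w$. As $w\leqslant d+2$, the polynomial $x^{Q/2-1}T^{w-1}$ has degree at most $m$. When $c_0=\dots=c_{k-2}=0$, its coefficient of $x^{Ql-1}$ is $c_{k-1}^{2w-2l-1}$. This coefficient is therefore a non-zero polynomial in the $\alpha_i$. For large $q$ we can choose $W$ at which none of these polynomials vanishes. Then each of the $m+1$ forms $f\mapsto f_j$ is non-zero on $Z_W$. For $q>m$, a vector space over $\F_q$ is not a union of $m+1$ proper subspaces, and (i) follows.

\smallskip
(ii) Setting all the $c_i$ equal to $0$ turns $L_k(f)$ into $H=\sum_{i=0}^df_{Q(i+1)-1}u^i$. As $f$ varies, $H$ is uniformly distributed among the polynomials of degree at most $d$. We claim that, outside a proportion $O(1/q)$, it has degree $d$ and $\Geo(H+t)=\Sym_d$.

For $d=2$ it suffices that the coefficients of $u$ and $u^2$ be non-zero. For $d\geqslant6$, write $H=uS^2+R^2$. By Proposition \ref{group} it suffices that $\deg R=d/2$, that $S$ have $d/2-1$ distinct roots, and that at these roots $H^{[2]}$ be non-zero and $H$ take distinct values. These conditions define a Zariski open set which does not depend on $q$. It is non-empty, because for a fixed suitable $S$ they exclude only finitely many hyperplanes in the space of the $R$ over $\F$. This proves the claim.

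For such $f$, the polynomial $H+t$ is a specialization of $L_k(f)+t$. So Lemma \ref{spec} and Propositions \ref{lift} and \ref{split} show that, for large $q$, we have $\delta^k(f)=Qd$ unless some $D_Wf$ is constant. By Proposition \ref{L}(i), for a given $W$ this happens for a proportion exactly $q^{-d}$ of the polynomials of degree $m$. There are fewer than $q^k$ subspaces $W$, and (ii) follows.

\smallskip
(iii) By the proof of (ii), it remains to count the $f$ which have a constant second order derivative. Expanding $T^{-3}$ and $T^{-2}$ gives
$$b_2=f_{11}+f_{13}c_1+f_{14}c_0,\qquad b_1=f_7+f_{11}c_1^2+f_{13}c_0^2 .$$
There are $(q-1)(q-2)/6$ planes $W$, and each gives $b_1=b_2=0$ for a proportion $q^{-2}$ of the $f$. So the average number of planes with $D_Wf$ constant is $1/6+O(1/q)$.

The equations $b_2^2=b_1=0$ form a linear system in $(c_1^2,c_0^2)$ with determinant $f_{13}^3+f_{11}f_{14}^2$. When it is non-zero, there is at most one such plane. For $m=13$ it is never zero. For $m=14$, fix $W$ and $f_{14}$, and substitute $f_{11}=f_{13}c_1+f_{14}c_0$. The determinant then vanishes for at most three values of the free coefficient $f_{13}$. So the pairs $(f,W)$ with zero determinant contribute $O(1/q)$ to the average. The proportion of $f$ with a constant second order derivative is therefore $1/6+O(1/q)$.
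\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} S. S. Abhyankar, \emph{Nice equations for nice groups}, Israel J. Math. 88 (1994), 1--23.

\bibitem{AH} Y. Aubry and F. Herbaut, \emph{Differential uniformity and second order derivatives for generic polynomials}, J. Pure Appl. Algebra 222 (2018), 1095--1110.

\bibitem{AHI} Y. Aubry, F. Herbaut and A. Issa, \emph{Polynomials with maximal differential uniformity and the exceptional APN conjecture}, J. Algebra (2023), arXiv:2207.13945.

\bibitem{AHI2} Y. Aubry, F. Herbaut and A. Issa, \emph{Trinomials with high differential uniformity}, arXiv:2404.09594.

\bibitem{AHV} Y. Aubry, F. Herbaut and J. F. Voloch, \emph{Maximal differential uniformity polynomials}, Acta Arith. 188 (2019), 345--366.

\bibitem{CM} A. Cafure and G. Matera, \emph{Improved explicit estimates on the number of solutions of equations over a finite field}, Finite Fields Appl. 12 (2006), 155--185.

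\bibitem{DM} J. D. Dixon and B. Mortimer, \emph{Permutation groups}, Graduate Texts in Mathematics 163, Springer, 1996.

\bibitem{EM} S. Eddahmani and S. Mesnager, \emph{On the double differential uniformity of vectorial Boolean functions}, Progress in Cryptology -- AFRICACRYPT 2024, Springer, 2024, 3--20.

\bibitem{JR} M. Jarden and A. Razon, \emph{Skolem density problems over large Galois extensions of global fields}, with an appendix by W.-D. Geyer, Contemp. Math. 270, Amer. Math. Soc., 2000, 213--235.

\bibitem{Lai} X. Lai, \emph{Higher order derivatives and differential cryptanalysis}, Communications and Cryptography, Springer, 1994, 227--233.

\bibitem{Nyberg} K. Nyberg, \emph{Differentially uniform mappings for cryptography}, EUROCRYPT '93, Lecture Notes in Comput. Sci. 765, Springer, 1994, 55--64.

\bibitem{OS} C. O'Reilly and A. S\u{a}l\u{a}gean, \emph{Cubic power functions with optimal second-order differential uniformity}, arXiv:2409.03467.

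\bibitem{Voloch} J. F. Voloch, \emph{Symmetric cryptography and algebraic curves}, Algebraic Geometry and its Applications, World Scientific, 2008, 135--141.

\end{thebibliography}

\end{document}
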